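\documentclass[a4paper,10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oe}{O_*(\varepsilon)}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cond}{cond}

\title{Imaging in Nonlinear Harmonic Holography through an Arbitrary Unknown Medium}
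\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The imaging of an extended nonlinear reflector hidden by an unknown medium is studied. No smallness or statistical assumption is made on the medium. It is proved that the quadratic response at the frequencies $\omega$ and $2\omega$ determines the shape of the reflector, its refractive index, its susceptibility and the fields inside it, up to a rigid motion and constant factors. This holds even if the medium is anisotropic and absorbing and the sensors are not calibrated. For a periodic nonlinear layer, an explicit procedure is given which computes the transmission matrix of the medium from the second-harmonic signal alone. With two pump frequencies it yields a diffraction-limited image of the layer. The error is linear in the measurement noise, with a constant that is polynomial in the frequency and in the condition numbers involved. In the same setting, the linear echo of the layer is shown to carry no information about its profile.
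\end{abstract}

\bigskip
\noindent{\footnotesize Mathematics Subject Classification: 35R30, 78A46, 78A60, 15A69}

\section{Introduction}

Harmonic holography records the amplitude and the phase of the wave that a noncentrosymmetric object emits at frequency $2\omega$ when it is lit at frequency $\omega$. The surroundings of the object do not convert frequency, so this signal is free of their echo. It is not free of their influence. The pump crosses the medium on its way in and the harmonic crosses it on its way out, and strong scattering turns both into speckle. The distortion can be undone if the transmission matrix of the medium is known, but the direct measurement of this matrix requires a detector at the place of the object \cite{popoff}.

Ammari, Garnier and Millien \cite{AGM} analysed backpropagation for a small reflector. They found that the second-harmonic image withstands medium noise much better than the linear one. Their analysis is of first order in the fluctuations of the medium. Borcea, Li, Mamonov and Schotland \cite{BLMS} treated large wavefront distortions in a geometrical optics regime by coherent interferometry, at a cost in resolution. In both works the reflectors are point-like and the data are sent back through a homogeneous reference medium. Other methods use an isolated nanoparticle as a beacon \cite{hsieh}, rely on the memory effect or on a pupil model of the aberrations \cite{bertolotti,murray}, or separate the signals of distinct emitters \cite{zhao,BP}. The full third-order tensor describing the second-harmonic response of a scattering sample has been measured in \cite{moon}.

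Uniqueness theorems for quadratic nonlinearities were proved in \cite{FO,LLLS}, and for second-harmonic generation in \cite{AZ}. A reconstruction series is studied in \cite{MMS}. These works use calibrated data. The background is either known, or recovered along with the nonlinearity under assumptions such as isotropy or a special geometry. Recovering a general anisotropic background is a hard linear problem, which a recent preprint solves for smooth metrics at zero frequency \cite{OAI}.

The aim of this paper is to show that harmonic holography needs neither a weak medium nor a solution of the inverse problem for the medium. We treat everything between the sensors and the reflector as an unknown linear map, and we obtain two results.

The first (Theorem \ref{thm:unique}) concerns a three-dimensional reflector of unknown shape. Its quadratic response at one pair of frequencies determines its shape, its linear and nonlinear coefficients, and the field that each illumination creates inside it. The only ambiguities are a rigid motion and constant factors. The only requirement on the medium is that a dense set of fields can be produced on the reflector. In a lossless medium it is enough to measure the two signals considered in \cite{AGM}, namely the linear and the second-harmonic scattered waves. In an absorbing medium we use the reverse process, down-conversion, and an arbitrarily small aperture suffices.

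The second (Theorems \ref{thm:calib} and \ref{thm:image}) is constructive and stable, and concerns a periodic nonlinear layer behind the medium. The transmission matrix is computed from the second-harmonic data by linear algebra, without knowledge of the layer. Backpropagation with the computed matrices then gives the image that one would see if the medium were absent. The linear echo, in contrast, is compatible with every positive profile of the layer (Proposition \ref{prop:limits}). To our knowledge, no uniqueness or stability theorem for an extended object was available in this generality.

Several ideas are borrowed. That a three-way array survives unknown changes of basis much better than a matrix goes back to Kruskal \cite{kruskal}. We count negative directions of quadratic forms as in the monotonicity method \cite{HPS}, and we read boundary geometry from symbols as in \cite{LU}. The recovery of an unknown boundary from its Dirichlet-to-Neumann map was studied in \cite{KLO}. The calibration procedure is a quantitative form of the Lie algebra method of algebraic geometry \cite{GHPS}, and its key estimate expresses the absence of roots in the sense of Demazure \cite{demazure}.

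Section \ref{sec:form} describes the model and the data. The uniqueness theorem is proved in section \ref{sec:unique}. The calibration procedure and the imaging functional are defined in section \ref{sec:func}, and their stability is analysed in section \ref{sec:stab}. Some open questions are listed in section \ref{sec:concl}, and two auxiliary proofs are given in the appendices.

\section{Problem formulation}\label{sec:form}

For $j=1,2$, linear propagation at frequency $j\omega$ is governed by
\[
L_j=\nabla\cdot a_j\nabla+q_j\quad\text{in }\R^3 .
\]
The matrix $a_j$ is real, symmetric, uniformly positive definite and Lipschitz. The function $q_j$ is bounded and $\im q_j\ge0$. Outside a compact set, $a_j=I$ and $q_j=(j\omega)^2$. The reflector occupies a bounded smooth domain $\Omega$ with connected boundary $\Gamma$. We assume that $a_j=I$ near $\overline\Omega$, and that $q_j$ is smooth up to $\Gamma$ from each side. It may jump across $\Gamma$.

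The second-order susceptibility $\chi$ vanishes outside $\Omega$. The fields $u$ and $v$ at frequencies $\omega$ and $2\omega$ satisfy
\begin{equation}\label{eq:shg}
L_1u=-\chi\,\overline u\,v,\qquad L_2v=-\chi\,u^2 .
\end{equation}
This is the scalar model of \cite{BLMS}, with the physical constants absorbed in $u$, $v$ and $\chi$. We use it in place of the two-dimensional polarized model of \cite{AGM}.

For $\theta\in\mathbb S^2$, let $U_j(\cdot,\theta)$ be the solution of $L_jU_j=0$ for which $U_j-e^{ij\omega\theta\cdot x}$ is outgoing. For $f,h\in L^2(\mathbb S^2)$ set
\[
u_f=\int_{\mathbb S^2}U_1(\cdot,\theta)f(\theta)\,d\theta,\qquad
w_h=\int_{\mathbb S^2}U_2(\cdot,\theta)h(\theta)\,d\theta .
\]
If $z$ is outgoing and $L_jz=-\varphi$ with $\varphi$ compactly supported, then by reciprocity its far-field pattern is given by
\begin{equation}\label{eq:recip}
4\pi z^\infty(-\theta)=\int\varphi(x)\,U_j(x,\theta)\,dx .
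\end{equation}
Let the incident waves have densities $f$ and $h$. At second order in their amplitude, the reflector acts as the source $\chi u_f^2$ at frequency $2\omega$ and as the source $\chi\overline{u_f}w_h$ at frequency $\omega$. As in \cite{AGM}, we take the leading-order signals as data. By \eqref{eq:recip} and polarization, the far fields of these two sources are equivalent to the forms
\begin{equation}\label{eq:data}
T(f,g,h)=\int_\Omega\chi\,u_f\,u_g\,w_h\,dx,\qquad
T_*(f,g,h)=\int_\Omega\chi\,\overline{u_f}\,u_g\,w_h\,dx .
\end{equation}
We call $T$ the \emph{second-harmonic data} and $T_*$ the \emph{down-conversion data}.

The medium enters \eqref{eq:data} only through the maps $f\mapsto u_f|_\Omega$ and $h\mapsto w_h|_\Omega$. This suggests the following definitions, in which $\varkappa\ne0$ is a fixed constant.

\begin{defn}
An \emph{admissible reflector} consists of a bounded smooth domain $\Omega\subset\R^3$ with connected boundary $\Gamma$ and of complex functions $q_1,q_2,\chi\in C^\infty(\overline\Omega)$ such that
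\begin{enumerate}
\item[(i)] $\chi$ vanishes nowhere on $\Gamma$;
\item[(ii)] $q_2-q_1=\varkappa$ on $\Gamma$;
\item[(iii)] zero is not a Dirichlet eigenvalue of $\Delta+q_1$ or of $\Delta+q_2$ in $\Omega$.
\end{enumerate}
\end{defn}

Condition (ii) holds when the material at the surface of the reflector has known refractive indices. Its role is to fix the unit of length.

\begin{defn}
A \emph{transmission map} at frequency $j\omega$ is a linear map $A_j$ from a complex vector space $\cF_j$ to $\{u\in C^\infty(\overline\Omega):(\Delta+q_j)u=0\}$ such that the traces $A_jf|_\Gamma$, $f\in\cF_j$, are dense in $C^1(\Gamma)$.
\end{defn}

No topology is put on $\cF_j$, whose elements are merely the settings of the apparatus. A transmission map may therefore include unknown sources, fibres or diffusers in addition to the medium. Given $A_1$ and $A_2$, the data are defined by \eqref{eq:data} with $u_f=A_1f$ and $w_h=A_2h$. The next proposition, proved in Appendix \ref{app:A}, connects this setting with \eqref{eq:shg}.

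\begin{proposition}\label{prop:runge}
Consider a medium as above.
\begin{enumerate}
\item[(a)] Let $\Theta_1,\Theta_2\subset\mathbb S^2$ be nonempty open sets. If the reflector is admissible, then $f\mapsto u_f|_\Omega$ on $L^2(\Theta_1)$ and $h\mapsto w_h|_\Omega$ on $L^2(\Theta_2)$ are transmission maps.
\item[(b)] If $q_1$ is real, then for each $f\in L^2(\mathbb S^2)$ there is $f^*\in L^2(\mathbb S^2)$ with $\overline{u_f}=u_{f^*}$. The density $f^*$ depends only on $f$ and on the far field of the scattered part of $u_f$.
\end{enumerate}
\end{proposition}

\section{Identification of the reflector}\label{sec:unique}

In this section we prove that the data determine the reflector, whatever the transmission maps are. Primes refer to a second configuration.

\begin{thm}\label{thm:unique}
Let $(\Omega,q_1,q_2,\chi)$ and $(\Omega',q_1',q_2',\chi')$ be admissible reflectors. For $j=1,2$, let $A_j$ and $A_j'$ be transmission maps for them, defined on the same space $\cF_j$. If $T_*=T_*'$, then there are a Euclidean isometry $\Phi$ of $\R^3$ and nonzero constants $c_1,c_2$ such that
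\[
\Phi(\Omega)=\Omega',\qquad q_j=q_j'\circ\Phi,\qquad \chi=|c_1|^2c_2\,\chi'\circ\Phi,
\]
and $(A_j'f)\circ\Phi=c_jA_jf$ for all $f\in\cF_j$, $j=1,2$.
\end{thm}

\begin{cor}\label{cor:phys}
Consider two media as in section \ref{sec:form}, each containing an admissible reflector. The conclusion of Theorem \ref{thm:unique} holds in each of the following cases.
\begin{enumerate}
\item[(a)] The down-conversion data agree for $f,g\in L^2(\Theta_1)$ and $h\in L^2(\Theta_2)$, where $\Theta_1$ and $\Theta_2$ are any nonempty open sets of directions.
\item[(b)] Both $q_1$ and $q_1'$ are real, the linear far fields at frequency $\omega$ agree, and the second-harmonic data agree.
\end{enumerate}
\end{cor}

The corollary follows from the theorem and Proposition \ref{prop:runge}. In case (b) one uses $T_*(f,g,h)=T(f^*,g,h)$, where $f^*$ is the same for the two media.

\begin{rem}
The changes listed in Theorem \ref{thm:unique} leave $T_*$ invariant, so its conclusion cannot be improved. The position of the reflector is undetermined even in Corollary \ref{cor:phys}. Indeed, one can push the medium forward by a diffeomorphism which is a translation near $\overline\Omega$ and the identity outside a ball.
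\end{rem}

The proof of the theorem occupies the rest of the section. We show successively that the data determine the traces on $\Gamma$ at frequency $2\omega$, the traces at frequency $\omega$, the Dirichlet-to-Neumann maps, and the shape.

\subsection{Boundary operators}

Put $q_0=\overline{q_1}$. For $j=0,1,2$, let $\cP_jv$ be the solution of $(\Delta+q_j)u=0$ in $\Omega$ with trace $v$. Let $\Lambda_jv=\partial_\nu\cP_jv$, where $\nu$ is the outer normal. The operator $\cP_j$ is bounded from $L^2(\Gamma)$ to $H^{1/2}(\Omega)\subset L^3(\Omega)$. Hence the form
\[
\cT(v_0,v_1,v_2)=\int_\Omega\chi\,\cP_0v_0\,\cP_1v_1\,\cP_2v_2\,dx
\]
is continuous on $L^2(\Gamma)^3$. With $v_f=A_1f|_\Gamma$ and $z_h=A_2h|_\Gamma$, we have $T_*(f,g,h)=\cT(\overline{v_f},v_g,z_h)$.

We denote by $\top$ the transpose for the bilinear pairings, and by $|\xi|$ the length of a covector of $\Gamma$. The second fundamental form $\II$ is taken positive for a ball. We use two standard facts.

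\begin{enumerate}
\item[(F1)] For $m\in C^\infty(\overline\Omega)$, the operator $\cP_j^\top m\cP_k$ is a classical pseudodifferential operator on $\Gamma$ of order $-1$, with principal symbol $m/(2|\xi|)$. On any open part of $\Gamma$ where $m$ vanishes it has order $-2$, with principal symbol $-\partial_\nu m/(4|\xi|^2)$.
\item[(F2)] The operator $\Lambda_j-\sqrt{-\Delta_\Gamma}$ is classical of order $0$, with principal symbol
\[
\tfrac12\big(\II(\xi,\xi)/|\xi|^2-\tr\II\big).
\]
\end{enumerate}

Fact (F1) is the composition rule of \cite{BdM}. The principal symbol-kernel of $\cP_j$ is $e^{-t|\xi|}$, where $t$ is the distance to $\Gamma$, and the two symbols are the integrals over $t>0$ of $m\,e^{-2t|\xi|}$ and $-t\,\partial_\nu m\,e^{-2t|\xi|}$. Fact (F2) is proved in \cite[Chapter 12, Appendix C]{taylor} for zero potential. By Green's formula,
\begin{equation}\label{eq:green}
\Lambda_1-\Lambda_2=\cP_2^\top(q_2-q_1)\cP_1 ,
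\end{equation}
and the same holds for any two potentials. So by (F1) the potential contributes only to order $-1$.

\subsection{The second-harmonic traces}

The \emph{index} of a Hermitian form is the supremum of the dimensions of the subspaces on which it is negative definite. It is a purely algebraic quantity, and this is why it can be seen through an unknown transmission map.

\begin{lemma}\label{lem:index}
Let $m\in C^\infty(\overline\Omega)$ be real. The index of the form $f\mapsto\int_\Omega m|A_1f|^2$ on $\cF_1$ is finite if $m>0$ on $\Gamma$. It is infinite if $m<0$ at some point of $\Gamma$.
\end{lemma}

\begin{proof}
The form equals $Q(v_f)$, where $Q(v)=\int_\Gamma\overline v\,\cP_0^\top m\cP_1v$. If $m>0$ on $\Gamma$, then (F1) and G\aa rding's inequality give
\[
Q(v)\ge c\|v\|_{H^{-1/2}}^2-C\|v\|_{H^{-1}}^2,\qquad c>0 .
\]
Thus $Q$ is positive on the orthogonal complement of finitely many eigenfunctions of $\Delta_\Gamma$, and their number bounds the index.

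If $m<0$ on the closure of a nonempty open set $V\subset\Gamma$, the same inequality holds for $-Q$ and $v\in C_c^\infty(V)$. So $Q$ is negative definite on subspaces of any finite dimension. Since $Q$ is continuous on $L^2(\Gamma)$, a basis of such a subspace can be replaced by nearby traces $v_f$.
\end{proof}

For $h\in\cF_2$ put $\alpha(h)=\re(\chi z_h)$. The map $\alpha$ is real-linear and its range is dense in $C^1(\Gamma;\R)$. We have
\[
\re T_*(f,f,h)=\int_\Omega\re(\chi A_2h)\,|A_1f|^2\,dx ,
\]
and the left-hand side is common to the two configurations. Lemma \ref{lem:index} therefore gives
\begin{equation}\label{eq:order}
\alpha(h)>0\ \Longrightarrow\ \alpha'(h)\ge0,\qquad
\alpha'(h)>0\ \Longrightarrow\ \alpha(h)\ge0 ,
\end{equation}
where the inequalities hold everywhere on $\Gamma$ or $\Gamma'$.

Choose $h_1$ with $\alpha(h_1)>0$ and $h_2$ with $\alpha'(h_2)>0$, and let $h_0=h_1+h_2$. By \eqref{eq:order}, both $\alpha(h_0)$ and $\alpha'(h_0)$ are positive. Applying \eqref{eq:order} to $\pm h-th_0$ with $t\in\R$, we find that $\alpha(h)/\alpha(h_0)$ and $\alpha'(h)/\alpha'(h_0)$ have the same minimum and the same maximum. Hence
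\[
\alpha(h)/\alpha(h_0)\longmapsto\alpha'(h)/\alpha'(h_0)
\]
is well defined, and it extends to a linear isometry of $C(\Gamma;\R)$ onto $C(\Gamma';\R)$ which sends $1$ to $1$. By the Banach--Stone theorem there is a homeomorphism $\phi:\Gamma\to\Gamma'$ such that
\begin{equation}\label{eq:BS}
\frac{\alpha'(h)}{\alpha'(h_0)}\circ\phi=\frac{\alpha(h)}{\alpha(h_0)},\qquad h\in\cF_2 .
\end{equation}
By density in $C^1$, two of the quotients $\alpha'(h)/\alpha'(h_0)$ form smooth coordinates near any given point of $\Gamma'$. So \eqref{eq:BS} shows that $\phi$ is smooth, and by symmetry so is $\phi^{-1}$.

From now on we identify $\Gamma'$ with $\Gamma$ by $\phi$. The surface then carries two metrics, with lengths of covectors $|\xi|$ and $|\xi|'$ and with area elements $d\sigma$ and $d\sigma'=\mu\,d\sigma$. Using \eqref{eq:BS} for $h$ and for $ih$, we arrive at the following result.

\begin{proposition}\label{prop:z}
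There is a smooth nowhere vanishing function $\gamma_2$ on $\Gamma$ such that $z_h'=\gamma_2z_h$ for all $h\in\cF_2$.
\end{proposition}

\subsection{The fundamental frequency traces}

For $v\in C^\infty(\Gamma)$ define operators $\cK[v]$ and $\cK'[v]$ by
\[
\int_\Gamma z\,\cK[v]\wt v\,d\sigma=\cT(v,\wt v,z),\qquad
\int_\Gamma z\,\cK'[v]\wt v\,d\sigma=\cT'(v,\wt v,\gamma_2z).
\]
By (F1) they have order $-1$, with principal symbols $\chi v/(2|\xi|)$ and $\mu\gamma_2\chi'v/(2|\xi|')$. The equality of the data, Proposition \ref{prop:z} and the density of the $z_h$ give
\begin{equation}\label{eq:KK}
\cK[\overline{v_f}]\,v_g=\cK'[\overline{v_f'}]\,v_g',\qquad f,g\in\cF_1 .
\end{equation}

We want to solve \eqref{eq:KK} for $v_g'$. Choose $f_1$ such that $v_{f_1}'$ vanishes nowhere. Then $\cK'[\overline{v_{f_1}'}]$ is elliptic, so its kernel is finite-dimensional and consists of smooth functions. Let $\wt v\neq0$ belong to this kernel. By (F1), the operator $v\mapsto\cK'[v]\wt v$ is bounded on $L^2(\Gamma)$ and has the nonzero principal symbol $\mu\gamma_2\chi'\wt v/(2|\xi|')$. By density there is $f_2$ with $\cK'[\overline{v_{f_2}'}]\wt v\ne0$. The common kernel of the two operators has smaller dimension. After finitely many such steps we obtain $f_1,\dots,f_k$ for which the column
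\[
\mathbf K'=\big(\cK'[\overline{v_{f_i}'}]\big)_{1\le i\le k}
\]
is injective and has injective principal symbol. Then $\mathbf K'^*\mathbf K'$ is elliptic, self-adjoint and injective, so it has a classical inverse of order $2$. Let $\mathbf K$ be the corresponding column without primes, and let
\[
R=(\mathbf K'^*\mathbf K')^{-1}\mathbf K'^*\mathbf K .
\]
This is a classical operator of order $0$, and \eqref{eq:KK} gives $v_g'=Rv_g$ for all $g$.

Write $\overline Rv=\overline{R\overline v}$. Since $R$ is bounded on $L^2(\Gamma)$ and the traces are dense, \eqref{eq:KK} extends to $\cK[v]=\cK'[\overline Rv]R$ for all smooth $v$. If $\sigma_R$ is the principal symbol of $R$, it follows that
\begin{equation}\label{eq:symb}
\frac{\chi v}{|\xi|}=\frac{\mu\gamma_2\chi'\,(\overline Rv)\,\sigma_R}{|\xi|'} .
\end{equation}
The choice $v=1$ shows that $\gamma_0:=\overline R1$ vanishes nowhere. Dividing \eqref{eq:symb} by the same identity for $v=1$, we get $\overline Rv=\gamma_0v$. So $R$ is the multiplication by $\gamma_1:=\overline{\gamma_0}$, and $\sigma_R=\gamma_1$. Returning to \eqref{eq:symb}, we have proved the following.

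\begin{proposition}\label{prop:v}
We have $v_f'=\gamma_1v_f$ for all $f\in\cF_1$, and
\begin{equation}\label{eq:TT}
\cT(v_0,v_1,v_2)=\cT'(\gamma_0v_0,\gamma_1v_1,\gamma_2v_2)
\end{equation}
for all $v_0,v_1,v_2\in C^\infty(\Gamma)$. Moreover, the two metrics are conformal:
\begin{equation}\label{eq:rho}
|\xi|'=\rho\,|\xi|,\qquad \rho=\mu\gamma_0\gamma_1\gamma_2\chi'/\chi>0 .
\end{equation}
\end{proposition}

\subsection{The Dirichlet-to-Neumann maps}

Let $\{j,k\}=\{1,2\}$. Fixing $v_j=v$ in \eqref{eq:TT} gives the operator identity
\[
\cP_k^\top(\chi\,\cP_jv)\,\cP_0=\mu\gamma_k\,\cP_k'^\top\big(\chi'\,\cP_j'(\gamma_jv)\big)\cP_0'\,\gamma_0 .
\]
Outside the support of $v$, the second part of (F1) applies to both sides and yields
\[
\frac{\chi\,\Lambda_jv}{|\xi|^2}=\frac{\mu\gamma_k\gamma_0\chi'\,\Lambda_j'(\gamma_jv)}{\rho^2|\xi|^2}.
\]
By \eqref{eq:rho}, this means that $\Lambda_jv=\rho^{-1}\gamma_j^{-1}\Lambda_j'(\gamma_jv)$ outside the support of $v$. The operator $\Lambda_j-\rho^{-1}\gamma_j^{-1}\Lambda_j'\gamma_j$ thus does not enlarge supports, and by Peetre's theorem it is a differential operator. It has order $0$, because the principal symbols $|\xi|$ and $\rho^{-1}|\xi|'$ cancel. Therefore there are smooth functions $\beta_1,\beta_2$ such that
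\begin{equation}\label{eq:DN}
\Lambda_j=\rho^{-1}\gamma_j^{-1}\Lambda_j'\gamma_j+\beta_j,\qquad j=1,2 .
\end{equation}

We now compare the two frequencies. The operator $\gamma_j^{-1}\Lambda_j'\gamma_j-\Lambda_j'$ has order $0$, and its principal symbol is
\begin{equation}\label{eq:comm}
-i\,\langle\xi,d\gamma_j/\gamma_j\rangle'/|\xi|' ,
\end{equation}
which is odd in $\xi$. By \eqref{eq:green}, both $\Lambda_1-\Lambda_2$ and $\Lambda_1'-\Lambda_2'$ have order $-1$. Subtract the two identities \eqref{eq:DN} and take the symbol of order $0$. Its even part gives $\beta_1=\beta_2=:\beta$, and its odd part shows that $\gamma_2/\gamma_1$ is constant. What remains is
\[
\Lambda_1-\Lambda_2=\rho^{-1}\gamma_1^{-1}(\Lambda_1'-\Lambda_2')\gamma_1 .
\]
By \eqref{eq:green} and (F1), the principal symbols of the two sides are $\varkappa/(2|\xi|)$ and $\varkappa/(2\rho^2|\xi|)$. Hence $\rho=1$, and $\phi$ is an isometry of surfaces.

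\subsection{Shape and coefficients}

The two metrics now coincide; call the common metric $\mathrm I$. Take the symbol of order $0$ in \eqref{eq:DN}, using (F2) and \eqref{eq:comm}. The odd part shows that $\gamma_1$ and $\gamma_2$ are constants, which we call $c_1$ and $c_2$. The even part gives
\[
(\II-\II')(\xi,\xi)/|\xi|^2-\tr(\II-\II')=2\beta\qquad\text{for all }\xi\ne0 .
\]
Thus $\II-\II'=s\,\mathrm I$ for a smooth function $s$, and $\beta=-s/2$.

Both second fundamental forms satisfy the Codazzi equations, so $\partial_is\,\mathrm I_{jk}=\partial_js\,\mathrm I_{ik}$. Taking a trace gives $ds=0$. By the Gauss equation the two shape operators have the same determinant, that is, $s(s-\tr\II)=0$. If $s\ne0$, then $\tr\II=s$ and $\tr\II'=-s$ everywhere. This is impossible, because each of the closed surfaces $\Gamma$ and $\Gamma'$ has positive mean curvature at its farthest point from the origin. So $s=0$ and $\beta=0$.

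By the uniqueness part of Bonnet's theorem, $\phi$ is the restriction of a Euclidean isometry $\Phi$, and then $\Phi(\Omega)=\Omega'$. After moving the second configuration we may assume that $\Phi$ is the identity. Equation \eqref{eq:DN} becomes $\Lambda_j=\Lambda_j'$.

We finish with the theorem of Sylvester and Uhlmann \cite{SU}. For two bounded potentials $q$ and $\wt q$ in $\Omega\subset\R^3$, the products of a solution of $(\Delta+q)u=0$ and a solution of $(\Delta+\wt q)u=0$ span a dense subspace of $L^1(\Omega)$. In particular, the Dirichlet-to-Neumann map determines the potential. Hence $q_j=q_j'$, and Propositions \ref{prop:z} and \ref{prop:v} give $A_j'=c_jA_j$. By \eqref{eq:TT}, the function $(\chi-|c_1|^2c_2\chi')\,\cP_01$ annihilates all products $\cP_1v_1\,\cP_2v_2$, so it is zero. By unique continuation $\cP_01$ does not vanish on any open set. Thus $\chi=|c_1|^2c_2\chi'$, and Theorem \ref{thm:unique} is proved. \qed

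\section{Imaging functional}\label{sec:func}

Theorem \ref{thm:unique} is qualitative. Its proof uses traces that oscillate on arbitrarily small scales, and these reach a distant sensor with exponentially small amplitude. We now turn to a geometry in which the propagating waves alone are sufficient. Only the second-harmonic data are used from here on, and the medium may be absorbing.

\subsection{A nonlinear layer behind the medium}

Let the medium, the sources and the detectors be $2\pi$-periodic in $(x_1,x_2)$ and lie in $\{x_3\le-d\}$. The half-space $\{x_3>-d\}$ is empty, except for a thin layer on $\{x_3=0\}$. The layer has negligible linear contrast, and its susceptibility is an unknown complex measure $\chi$ on $\TT^2=(\R/2\pi\Z)^2$. One period is $\omega$ wavelengths wide, and we assume that $\omega\ge8$.

We equip $\TT^2$ with normalized Lebesgue measure and set $e_m(x)=e^{im\cdot x}$. The modes that propagate at frequency $j\omega$ are described by
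\[
Z_j=\{m\in\Z^2:|m|<j\omega\},\qquad E_j=\operatorname{span}\{e_m:m\in Z_j\}\subset L^2(\TT^2).
\]
Suppose that there are $n_j$ channels at frequency $j\omega$. Let $A_j:\C^{n_j}\to E_j$ be the \emph{transmission matrix}, which gives the propagating part of the field that the channels create on the layer. It is unknown. By reciprocity, the second-harmonic data are modelled by the tensor
\begin{equation}\label{eq:Tlayer}
T(f,g,h)=\int_{\TT^2}A_1f\;A_1g\;A_2h\;d\chi .
\end{equation}
The measured tensor $\wt T$ is assumed to satisfy
\begin{equation}\label{eq:noise}
\|\wt T-T\|\le\eps\|T\|
\end{equation}
in the Euclidean norm. The level $\eps$ accounts for measurement noise and for the evanescent modes omitted in \eqref{eq:Tlayer}. If no lattice point has length exactly $j\omega$, the latter contribution decays exponentially with $d$. On the other hand, a change of $d$ only multiplies the rows of $A_j$ by unimodular numbers.

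Frequency doubling enters through the inclusion
\[
Z_1+Z_1\subset Z_2 .
\]
It says that the product of two propagating pump fields consists of modes that propagate at frequency $2\omega$. Let $E=\operatorname{span}\{e_m:m\in Z_1+Z_1\}$, and let $\mathsf m:E_1\otimes E_1\to E$ be the multiplication map. Define $W:E\to\C^{n_2}$ by $h\cdot W\psi=\int\psi\,A_2h\,d\chi$. As a linear map from $\C^{n_1}\otimes\C^{n_1}$ to $\C^{n_2}$, the tensor factors as
\begin{equation}\label{eq:factor}
T=W\,\mathsf m\,(A_1\otimes A_1).
\end{equation}
Our only assumption is that
\begin{equation}\label{eq:hyp}
A_1\text{ is surjective},\qquad W\text{ is injective},\qquad \cond A_1\le\kappa,\qquad\cond W\le\kappa ,
\end{equation}
where $\cond$ is the ratio of the largest to the smallest nonzero singular value.

\begin{rem}\label{rem:W}
Suppose that $A_2$ is surjective and that $\chi$ is positive, with
\[
\chi_-\|\psi\|^2\le\int|\psi|^2d\chi\le\chi_+\|\psi\|^2\quad\text{for }\psi\in E_2,\qquad\chi_->0 .
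\]
Let $H_\chi$ be the multiplication by $\chi$ followed by the Fourier projection onto $E_2$. Its spectrum on $E_2$ lies in $[\chi_-,\chi_+]$, and $W=A_2^\top H_\chi|_E$. So $W$ is injective and $\cond W\le(\chi_+/\chi_-)\cond A_2$. This covers any density with values in $[\chi_-,\chi_+]$. It also covers a layer of nanoparticles at unknown positions which form a sampling set for $E_2$.
\end{rem}

\subsection{Calibration}\label{sec:algo}

Since $W$ is injective, the kernel of $T$ consists of the tensors $\sum f_i\otimes g_i$ such that $\sum A_1f_i\,A_1g_i=0$. It depends neither on $\chi$ nor on $A_2$. By the Leibniz rule, the derivatives $D=(D_1,D_2)=-i\nabla$ preserve these quadratic relations. We shall see that, apart from scalars, no other operator does. So the derivatives on the hidden plane can be found by solving a linear system, and their eigenvectors are the illuminations that produce plane waves there.

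Let $N=|Z_1|$ and $r=|Z_1+Z_1|$, and let $\mathbf e_1,\mathbf e_2$ be the basis of $\Z^2$. By symmetry, $\sum_{m\in Z_1}m=0$ and $\sum_{m\in Z_1}m_im_j=M\delta_{ij}$, where $M$ is comparable to $\omega^4$. Spaces of matrices carry the Hilbert--Schmidt norm. The procedure takes $\wt T$ and $\omega$ as input.

\begin{enumerate}
\item Let $U\subset\C^{n_1}$ be spanned by the $N$ leading right singular vectors of $f\mapsto\wt T(f,\cdot,\cdot)$. From now on regard $\wt T$ as a map from $U\otimes U$ to $\C^{n_2}$.

\item Let $\wt\Pi$ be the projection onto the orthogonal complement of the $r$ leading right singular vectors of $\wt T$. For $X\in\operatorname{End}(U)$ set
\[
\wt{\mathcal L}(X)=\wt T\,(X\otimes I+I\otimes X)\,\wt\Pi .
\]
Let $\wt{\mathfrak g}$ be spanned by the three right singular vectors of $\wt{\mathcal L}$ with the smallest singular values.

\item Choose $X\in\wt{\mathfrak g}$ of norm one with $\tr X=\tr X^2=0$. This is possible because $\dim_\C\wt{\mathfrak g}=3$.

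\item Divide the eigenvalues of $X$ by an eigenvalue of second smallest modulus, and round the quotients to the nearest Gaussian integers $m_1+im_2$. This labels the eigenvalues by the points $m\in Z_1$. Let $\varphi_m$ be corresponding unit eigenvectors.

\item For $m+l=m'+l'$ put
\[
\varrho(m,l;m',l')=\frac{\langle\wt T(\varphi_m\otimes\varphi_l),\wt T(\varphi_{m'}\otimes\varphi_{l'})\rangle}{\|\wt T(\varphi_{m'}\otimes\varphi_{l'})\|^2},
\]
the inner product being linear in its first argument. Set $s_0=s_{\mathbf e_j}=1$ and $s_{-\mathbf e_j}=\varrho(0,0;\mathbf e_j,-\mathbf e_j)$. For $|m|_1\ge2$, choose $\mathbf e\in\{\pm\mathbf e_1,\pm\mathbf e_2\}$ with $|m-\mathbf e|_1=|m|_1-1$, and set
\[
s_m=s_{m-\mathbf e}\,s_{\mathbf e}\,\varrho(m-\mathbf e,\mathbf e;m,0).
\]

\item Let $\vartheta=M^{-1}\sum_{m\in Z_1}m\log|s_m|$. The output is $f_m=e^{-\vartheta\cdot m}s_m\varphi_m$, $m\in Z_1$.
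\end{enumerate}

The procedure consists of three singular value decompositions, one quadratic equation, one diagonalization and a recursion. The sizes of the matrices are polynomial in $n_1$ and $n_2$.

\subsection{Calibrated backpropagation}

To form an image we also need the matrix $A_2$. It is obtained from a second experiment, in which the pump is sent at frequency $2\omega$ through the channels of $A_2$ and the signal is recorded at frequency $4\omega$. The susceptibility may be different in this experiment. Let $h_p$, $p\in Z_2$, be the output of the procedure for the second experiment. Using the data of the first one, set
\[
t_p=\frac{\wt T(f_0,f_0,h_p)}{\wt T(f_0,f_0,h_0)},\qquad p\in Z_2,
\]
and define the imaging functional
\begin{equation}\label{eq:J}
J(y)=\sum_{p\in Z_2}t_p\,\sqrt{\frac{|t_{-p}|}{|t_p|}}\;e^{-ip\cdot y},\qquad y\in\TT^2 .
\end{equation}
Terms with $t_p=0$ are omitted. This is the second-harmonic backpropagation of \cite{AGM} for one illumination, with the plane waves of the reference medium replaced by those computed from the data. The square root removes a residual ambiguity in the calibration.

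\section{Stability analysis}\label{sec:stab}

We first state the two results of this section. In both, $C$ and $C_0$ are absolute constants, and $S$ is one of the eight linear isometries of $\Z^2$.

\begin{thm}\label{thm:calib}
Let $\omega\ge8$, and assume \eqref{eq:noise} and \eqref{eq:hyp} with $\eps\le(\kappa\omega)^{-C_0}$. Then the procedure of section \ref{sec:algo} is well defined. There are $c\ne0$, $b\in\C^2$ and $S$ such that
\[
|\im b|\le C\omega^{-1}\log(2\kappa)
\]
and, for all $m\in Z_1$,
\begin{equation}\label{eq:calib}
\big\|A_1f_m-c\,e^{ib\cdot m}e_{Sm}\big\|\le(\kappa\omega)^C|c|\,\eps,\qquad
\|A_1\|\,\|f_m\|\le(\kappa\omega)^C|c| .
\end{equation}
\end{thm}

Thus the transmission matrix is recovered up to a factor, a rigid motion of the layer, and an imaginary translation of $O(\log2\kappa)$ wavelengths. In particular, up to the error in \eqref{eq:calib}, the illumination $\sum_me^{-im\cdot y}f_m$ focuses at the point $S(y-\re b)$, for every $y$.

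\begin{thm}\label{thm:image}
Assume that both experiments satisfy the hypotheses of Theorem \ref{thm:calib} with the same $\kappa$ and $\eps$. Assume also that the susceptibility $\chi$ of the first experiment is a positive measure, and let $\chi_{2\omega}$ be its Fourier projection onto $E_2$. Then there are $a\in\TT^2$ and $S$ such that
\[
\sup_{y\in\TT^2}\Big|J(y)-\frac{\chi_{2\omega}\big(S(y-a)\big)}{\chi(\TT^2)}\Big|\le(\kappa\omega)^C\eps .
\]
\end{thm}

\begin{rem}
The function $\chi_{2\omega}$ is the diffraction-limited image of the layer at frequency $2\omega$. The medium affects the bound only through $\kappa$. This number does not change if $\chi$ or $A_j$ is multiplied by a constant, or if $A_j$ is composed with an arbitrary unitary mixing of the channels. So a medium which scrambles the waves completely, but transmits all modes equally, causes no loss of stability or of resolution. Nearly closed channels do make $\kappa$ large.
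\end{rem}

\subsection{Operators that preserve the quadratic relations}

The main estimate is the following. Its proof is in Appendix \ref{app:B}.

\begin{proposition}\label{prop:rigid}
Let $\omega\ge8$, let $Y$ be a linear operator on $E_1$, and put $y(m)=e_{-m}\,Ye_m\in L^2(\TT^2)$. Suppose that
\begin{equation}\label{eq:defect}
\|y(m)+y(l)-y(m')-y(l')\|\le\eta
\end{equation}
whenever $m,l,m',l'\in Z_1$ and $m+l=m'+l'$. Then there are $\lambda_0\in\C$ and $\lambda\in\C^2$ such that
\[
\|Y-\lambda_0-\lambda\cdot D\|\le C\omega^6\eta .
\]
\end{proposition}

In the rest of the section, $x\lesssim y$ means that $x\le(\kappa\omega)^Cy$ with $C$ absolute. The symbol $\Oe$ stands for a number, vector or operator of norm $\lesssim\eps$. Since $\omega\ge8$, numerical constants and powers of $N$ are absorbed in this notation. Taking $C_0$ large makes each term $\Oe$ smaller than any required fixed power of $(\kappa\omega)^{-1}$.

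We shall use the following fact three times.
\begin{enumerate}
\item[(F3)] Let $B$ be a matrix of rank $k$ whose nonzero singular values are $\gtrsim1$, and let $\wt B=B+\Oe$. Then the projection onto the orthogonal complement of the $k$ leading right singular vectors of $\wt B$ differs by $\Oe$ from the orthogonal projection onto $\ker B$.
\end{enumerate}
Indeed, a unit vector $x$ in that complement satisfies $\|\wt Bx\|\le\|\wt B-B\|$. So $Bx=\Oe$, and $x$ is within $\Oe$ of $\ker B$. The two subspaces have the same dimension, and (F3) follows.

\subsection{Stability of the calibration}

We prove Theorem \ref{thm:calib}. The procedure is unchanged if $\wt T$ is multiplied by a constant, so we may assume that $\|A_1\|=\|W\|=1$ in operator norm. The map $\mathsf m$ is onto $E$, and its nonzero singular values lie in $[1,\sqrt N]$. Hence $\|T\|\lesssim1$ and $\wt T=T+\Oe$.

\paragraph{Step 1.}
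Choose $f_*$ with $A_1f_*=1$ and $\|f_*\|\le\kappa$. By \eqref{eq:factor},
\[
\|T(f\otimes f_*)\|=\|WA_1f\|\ge\kappa^{-1}\|A_1f\| .
\]
So the map $f\mapsto T(f,\cdot,\cdot)$ has the same kernel as $A_1$, and its nonzero singular values are at least $\kappa^{-3}$. By (F3), the space $U$ is within $\Oe$ of $(\ker A_1)^\perp$. Therefore $A:=A_1|_U$ is invertible, with $\|A\|\le1$ and $\|A^{-1}\|\le2\kappa$. On $U\otimes U$ we have $T=W\mathsf m(A\otimes A)$.

\paragraph{Step 2.}
This map has rank $r$, its nonzero singular values are $\gtrsim1$, and its kernel is $(A\otimes A)^{-1}\ker\mathsf m$. Let $\Pi$ be the orthogonal projection onto the kernel, and let $\mathcal L(X)=T(X\otimes I+I\otimes X)\Pi$. By (F3), $\wt\Pi=\Pi+\Oe$, and so $\wt{\mathcal L}=\mathcal L+\Oe$.

By the Leibniz rule, $\mathcal L$ vanishes on the three-dimensional space
\[
\mathfrak g=\{A^{-1}(\lambda_0+\lambda\cdot D)A:\ \lambda_0\in\C,\ \lambda\in\C^2\}.
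\]
Conversely, let $X$ be arbitrary and $Y=AXA^{-1}$. For $m+l=m'+l'$, the tensor
\[
\zeta=(A\otimes A)^{-1}(e_m\otimes e_l-e_{m'}\otimes e_{l'})
\]
satisfies $\Pi\zeta=\zeta$ and $\|\zeta\|\lesssim1$. Moreover,
\[
\mathcal L(X)\zeta=W\big[\big(y(m)+y(l)-y(m')-y(l')\big)e_{m+l}\big].
\]
So \eqref{eq:defect} holds with $\eta\lesssim\|\mathcal L(X)\|$, and Proposition \ref{prop:rigid} gives $\operatorname{dist}(X,\mathfrak g)\lesssim\|\mathcal L(X)\|$. Thus $\ker\mathcal L=\mathfrak g$, and the nonzero singular values of $\mathcal L$ are $\gtrsim1$. By (F3), $\wt{\mathfrak g}$ is within $\Oe$ of $\mathfrak g$.

\paragraph{Step 3.}
We can therefore write
\[
AXA^{-1}=\lambda_0+\lambda_+(D_1+iD_2)+\lambda_-(D_1-iD_2)+\Oe ,
\]
where $1\lesssim|\lambda_0|+|\lambda_+|+|\lambda_-|\lesssim1$ because $\|X\|=1$. The two trace conditions read
\[
N\lambda_0=\Oe,\qquad N\lambda_0^2+4M\lambda_+\lambda_-=\Oe .
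\]
Hence $\lambda_0=\Oe$, one of $|\lambda_\pm|$ is $\gtrsim1$, and the other is $\Oe$. For one choice of the sign,
\begin{equation}\label{eq:CR}
AXA^{-1}=\lambda_*(D_1\pm iD_2)+\Oe,\qquad1\lesssim|\lambda_*|\lesssim1 .
\end{equation}

\paragraph{Step 4.}
The main term in \eqref{eq:CR} is a normal operator. Its eigenvectors are the $e_m$, and its eigenvalues $\lambda_*(m_1\pm im_2)$ are at least $|\lambda_*|$ apart. So $AXA^{-1}$ has exactly one eigenvalue within $\Oe$ of each of them, with an eigenvector of the form $e_m+\Oe$. An eigenvalue of second smallest modulus equals $i^k\lambda_*+\Oe$ for some integer $k$. The rounding is therefore exact, and the labels differ from the true ones by an isometry $S$ of $\Z^2$. We obtain
\begin{equation}\label{eq:eigvec}
A\varphi_m=\alpha_m\big(e_{Sm}+\Oe\big),\qquad(4\kappa)^{-1}\le|\alpha_m|\le2 .
\end{equation}

\paragraph{Step 5.}
By \eqref{eq:eigvec}, $\wt T(\varphi_m\otimes\varphi_l)=\alpha_m\alpha_l\big(We_{S(m+l)}+\Oe\big)$. Since $\|We_{S(m+l)}\|\ge\kappa^{-1}$, it follows that
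\[
\varrho(m,l;m',l')=\frac{\alpha_m\alpha_l}{\alpha_{m'}\alpha_{l'}}\big(1+\Oe\big).
\]
The numbers $\tau_m=s_m\alpha_m/\alpha_0$ thus satisfy
\[
\tau_0=1,\qquad\tau_{\mathbf e_j}\tau_{-\mathbf e_j}=1+\Oe,\qquad\tau_m=\tau_{m-\mathbf e}\,\tau_{\mathbf e}\big(1+\Oe\big).
\]
Choose $b^0\in\C^2$ with $e^{ib^0_j}=\tau_{\mathbf e_j}$. Every $m\in Z_1$ is reached in at most $2\omega$ steps, so $\tau_m=e^{ib^0\cdot m}(1+\Oe)$.

\paragraph{Step 6.}
Put $c=\alpha_0$ and $b=b^0+i\vartheta$. Then
\begin{equation}\label{eq:out}
A_1f_m=c\,e^{ib\cdot m}\big(e_{Sm}+\Oe\big),\qquad
\|f_m\|=\frac{|c|\,e^{-\im b\cdot m}}{|\alpha_m|}\big(1+\Oe\big).
\end{equation}
The definition of $\vartheta$ gives $\sum_mm\log\|f_m\|=0$. Hence
\[
M\im b=-\sum_{m\in Z_1}m\big(\log|\alpha_m|+\Oe\big).
\]
Since $N\omega/M\le C/\omega$, the bounds in \eqref{eq:eigvec} give $|\im b|\le C\omega^{-1}\log(2\kappa)$. In particular $|e^{ib\cdot m}|^{\pm1}\lesssim1$ on $Z_1$, and \eqref{eq:calib} follows from \eqref{eq:out}. \qed

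\subsection{Stability of the image}

We prove Theorem \ref{thm:image}. Theorem \ref{thm:calib}, applied to the two experiments, gives
\[
A_1f_0=c\,\big(1+\Oe\big),\qquad A_2h_p=c'\big(e^{ib\cdot p}e_{Sp}+\Oe\big),
\]
with $|e^{ib\cdot p}|^{\pm1}\lesssim1$ on $Z_2$. The error terms belong to $E_1$ and $E_2$, so they are also $\Oe$ in the uniform norm. Let $\chi_p=\int e_{Sp}\,d\chi$. Positivity gives $|\chi_p|\le\chi_0=\chi(\TT^2)$ and $\chi_{-p}=\overline{\chi_p}$. It also gives $\|T\|\lesssim\chi_0\|A_1\|^2\|A_2\|$. Combining this with \eqref{eq:noise} and the second bound in \eqref{eq:calib}, we get
\[
\wt T(f_0,f_0,h_p)=c^2c'\big(e^{ib\cdot p}\chi_p+\chi_0\,\Oe\big).
\]
Consequently $t_p=t_p^0+\Oe$, where $t_p^0=e^{ib\cdot p}\chi_p/\chi_0$.

Let $F(z,z')=z\sqrt{|z'|/|z|}$, with $F(0,z')=0$, and let $a=\re b$. Then
\[
F(t_p^0,t_{-p}^0)=e^{ia\cdot p}\chi_p/\chi_0,\qquad|t^0_{-p}|=e^{2\im b\cdot p}\,|t_p^0| .
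\]
Let $\eta\lesssim\eps$ bound all the differences $|t_p-t_p^0|$. If $|t_p^0|$ and $|t_{-p}^0|$ both exceed $2\eta$, the gradient of $F$ is $\lesssim1$ on the segment from $(t_p^0,t_{-p}^0)$ to $(t_p,t_{-p})$. Otherwise all four numbers are $\Oe$, and so are the two values of $F$, because $|F(z,z')|=\sqrt{|zz'|}$. In both cases $F(t_p,t_{-p})=e^{ia\cdot p}\chi_p/\chi_0+\Oe$. Summing over $p$ in \eqref{eq:J}, we obtain
\[
J(y)=\frac1{\chi_0}\sum_{p\in Z_2}\chi_p\,e^{-ip\cdot(y-a)}+\Oe=\frac{\chi_{2\omega}\big(S(y-a)\big)}{\chi_0}+\Oe .
\]
This proves the theorem. \qed

\subsection{Comparison with linear imaging}

In the Born approximation, a layer with linear contrast $q$ returns the echo
\[
(f,g)\longmapsto\int_{\TT^2}q\,A_1f\,A_1g .
\]
The next proposition shows that this signal is of no use when the transmission matrix is arbitrary, even if it can be separated from the echo of the medium. It also shows that the second experiment in Theorem \ref{thm:image} cannot be dropped.

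\begin{proposition}\label{prop:limits}
Let $q,q',\chi,\chi'$ be functions on $\TT^2$ with values in $[1,\Lambda]$, and let $A_1,A_2$ be surjective.
\begin{enumerate}
\item[(a)] There is a surjective $A_1'$ with $\cond A_1'\le\Lambda\cond A_1$ such that $(q',A_1')$ and $(q,A_1)$ give the same linear echo.
\item[(b)] There is a surjective $A_2'$ with $\cond A_2'\le\Lambda^2\cond A_2$ such that $(\chi',A_1,A_2')$ and $(\chi,A_1,A_2)$ give the same tensor \eqref{eq:Tlayer}.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G_q$ be the compression to $E_1$ of the multiplication by $q$. It is self-adjoint with spectrum in $[1,\Lambda]$, and it commutes with complex conjugation. Hence $G_q^{1/2}$ is symmetric for the bilinear pairing, and the echo equals $\int G_q^{1/2}A_1f\;G_q^{1/2}A_1g$. For (a), take $A_1'=G_{q'}^{-1/2}G_q^{1/2}A_1$. For (b), note that $\int\chi\,\psi\,A_2h=\int\psi\,H_\chi A_2h$ for $\psi\in E\subset E_2$, and take $A_2'=H_{\chi'}^{-1}H_\chi A_2$.
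\end{proof}

Part (a) applies at each frequency separately. So no number of linear experiments gives information on the profile of the layer, whereas two second-harmonic experiments give its image.

\section{Concluding remarks}\label{sec:concl}

The robustness of harmonic holography found in \cite{AGM} for weak fluctuations extends to arbitrary media and extended objects, provided that the quadratic response is used as a whole. A bilinear form loses its content under an unknown change of basis. The trilinear form produced by the nonlinearity retains the pointwise multiplication of the fields, and with it the geometry of the reflector.

Several questions remain open. Our stability theorems concern a periodic planar layer, and we have no quantitative version of Theorem \ref{thm:unique} for curved or isolated objects. For a three-dimensional reflector in an absorbing medium we use down-conversion, and we do not know whether the second-harmonic data suffice. The exponents in section \ref{sec:stab} have not been optimized, and the procedure has not been tested numerically. Finally, it would be of interest to treat Maxwell's equations with a tensor susceptibility.

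\appendix

\section{Proof of Proposition \ref{prop:runge}}\label{app:A}

(a) We treat $j=1$; the other case is identical. The fields $u_f$ are smooth in $\overline\Omega$ by the regularity theory for transmission problems \cite[Theorem 4.20]{mclean}. It remains to prove the density of their traces.

Let $\Omega_t=\{x:\operatorname{dist}(x,\Omega)<t\}$. For small $t$ this is a smooth domain with connected complement, and $a_1=I$ near its closure. We first claim that every solution $u\in L^2(\Omega_t)$ of $L_1u=0$ in $\Omega_t$ is a limit in $L^2(\Omega_t)$ of fields $u_f$ with $f\in L^2(\Theta_1)$. This is the duality argument of \cite{lax}. Suppose that $\varphi\in L^2(\Omega_t)$ satisfies $\int\varphi\,u_f=0$ for all such $f$, and let $z$ be the outgoing solution of $L_1z=-\varphi$. By \eqref{eq:recip}, $z^\infty$ vanishes on $-\Theta_1$, and hence everywhere by analyticity. Rellich's lemma and unique continuation for operators with Lipschitz leading coefficients \cite[Theorem 17.2.6]{hormander} give $z=0$ outside $\Omega_t$. Thus $z\in H_0^2(\Omega_t)$ and $\int\varphi\,u=-\int u\,L_1z=0$. The claim follows from the Hahn--Banach theorem. By interior $W^{2,4}$ estimates, the approximation also holds in $C^1(\overline\Omega)$.

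Now let $v\in C^\infty(\Gamma)$. Extend $\cP_1v$ to a smooth function $\wt u$ with compact support in the region where $a_1=I$. The function $L_1\wt u$ is bounded and vanishes in $\Omega$, so $\varphi_t=\mathbf 1_{\Omega_t}L_1\wt u$ tends to $0$ in $L^4$ as $t\to0$. Let $z_t$ be the outgoing solution of $L_1z_t=\varphi_t$. Then $z_t\to0$ in $W^{2,4}$ on a fixed neighbourhood of $\overline\Omega$, and hence in $C^1(\overline\Omega)$. The function $\wt u-z_t$ solves the homogeneous equation in $\Omega_t$, so the claim applies to it. Therefore $v$ is a limit in $C^1(\Gamma)$ of traces of fields $u_f$.

(b) Let $u^{\rm in}$ be the incident Herglotz wave with density $f$, and let $G(x)=e^{i\omega|x|}/(4\pi|x|)$. By Rellich's lemma, the scattered field $u_f-u^{\rm in}$ outside a large ball is determined by its far field. Cutting it off, we can write $u_f=u^{\rm in}+G*\psi$ outside a larger ball, where $\psi$ is smooth and compactly supported. The same $\psi$ serves for any two media with the same far field. In this region,
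\[
\overline{u_f}=\Big(\overline{u^{\rm in}}-2i\,(\im G)*\overline\psi\Big)+G*\overline\psi .
\]
The term in parentheses is a Herglotz wave, because $\im G$ is a superposition of plane waves. Let $f^*$ be its density. The last term is outgoing. Since $L_1$ has real coefficients, $L_1\overline{u_f}=0$ in $\R^3$, and uniqueness for the scattering problem gives $\overline{u_f}=u_{f^*}$. \qed

\section{Proof of Proposition \ref{prop:rigid}}\label{app:B}

We begin with a geometric observation: \emph{for every $k\in\Z^2\setminus\{0\}$, the set
\[
Z^{(k)}=\{m\in Z_1:\ m+k\notin Z_1\}
\]
contains three points that are not collinear.}

The convex hull of $Z_1$ is a centrally symmetric polygon. It contains the open disk of radius $\omega-\sqrt2$, so for $\omega\ge8$ its area exceeds $2\omega^2$. A quadrilateral contained in the disk of radius $\omega$ has area at most $2\omega^2$. Hence the polygon has at least three pairs of opposite vertices. Let $\pm m$ be such a pair, and let $\ell$ be a linear form whose maximum on $Z_1$ is attained only at $m$. After replacing $(m,\ell)$ by $(-m,-\ell)$ if necessary, we may assume that $\ell(k)\ge0$. Then $\ell(m+k)\ge\ell(m)$ and $m+k\neq m$, so $m\in Z^{(k)}$. Thus $Z^{(k)}$ contains three distinct vertices of a convex polygon, which proves the observation.

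Next we show that $y$ is nearly affine. Put $y_0=y(0)$, $y_j=y(\mathbf e_j)-y(0)$, and
\[
\delta(m)=y(m)-y_0-m_1y_1-m_2y_2 .
\]
The function $\delta$ satisfies \eqref{eq:defect} and vanishes at $0$, $\mathbf e_1$ and $\mathbf e_2$. The relation $\mathbf e_j+(-\mathbf e_j)=0+0$ gives $\|\delta(-\mathbf e_j)\|\le\eta$. For $m\ne0$ in $Z_1$, choose a unit lattice vector $\mathbf e$ with $|m-\mathbf e|_1=|m|_1-1$. Then $m-\mathbf e\in Z_1$, and the relation $m+0=(m-\mathbf e)+\mathbf e$ gives $\|\delta(m)-\delta(m-\mathbf e)\|\le2\eta$. By induction,
\begin{equation}\label{eq:affine}
\|\delta(m)\|\le4\omega\eta,\qquad m\in Z_1 .
\end{equation}

Finally we use the fact that $Ye_m\in E_1$. Let $k\ne0$. For $m\in Z^{(k)}$, the $k$th Fourier coefficient of $y(m)$ is zero. So by \eqref{eq:affine},
\[
\big|\widehat{y_0}(k)+m_1\widehat{y_1}(k)+m_2\widehat{y_2}(k)\big|\le4\omega\eta,\qquad m\in Z^{(k)} .
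\]
Apply this to three non-collinear points. The resulting $3\times3$ matrix has a nonzero integer determinant, and its cofactors are $O(\omega^2)$. Hence $|\widehat{y_j}(k)|\le C\omega^3\eta$ for $j=0,1,2$ and all $k\ne0$. These coefficients vanish unless $|k|<2\omega$. Set $\lambda_0=\widehat{y_0}(0)$ and $\lambda=(\widehat{y_1}(0),\widehat{y_2}(0))$. Summing over $k$ and using \eqref{eq:affine} again, we get
\[
\|(Y-\lambda_0-\lambda\cdot D)e_m\|=\|y(m)-\lambda_0-\lambda\cdot m\|\le C\omega^5\eta,\qquad m\in Z_1 .
\]
Since $N\le C\omega^2$, the Hilbert--Schmidt norm of $Y-\lambda_0-\lambda\cdot D$ is at most $C\omega^6\eta$. \qed

\end{document}
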